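\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\supp}{supp}

\title[$V$-filtrations via finite differences]{$V$-filtrations along semi-invariant functions via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an equivariant $\sD$-module on a representation of a connected reductive group, L\H{o}rincz and Yang expressed the irreducible isotypic components of its $V$-filtration along a semi-invariant through the roots of a $b$-function. We give a short proof of their theorem from the axioms of the $V$-filtration. The main point is that taking the commutator with Sato's operator acts as a finite difference in $s$. Their formulas for weight and Hodge levels, and for multiplicity-free spaces, follow.
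\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of L\H{o}rincz and Yang \cite[Theorem 1.1]{LY25}, which computes the Kashiwara--Malgrange $V$-filtration of an equivariant $\sD$-module along a semi-invariant function.

Closed formulas for $V$-filtrations are rare, especially for non-isolated singularities. This one determines the Hodge ideals and higher multiplier ideals of generic and symmetric determinants, of Pfaffians and of the Freudenthal cubic \cite[\S 5]{LY25}, extending work of Perlman and Raicu \cite{PR21}.

\subsection{Filtrations on an irreducible isotypic component}\label{sec:results}
Let $X$ be an affine space with a linear action of a connected reductive complex group $G$, and let $f$ be a non-constant semi-invariant polynomial of weight $\sigma$. Let $\cS$ be a simple equivariant $\sD_X$-module, and put $\cM=\cS_f$. As in \cite{LY25}, we take $\cM$ to be regular holonomic with quasi-unipotent monodromy along $f$. Its direct image under the graph embedding $\iota$ of $f$ is $\iota_+\cM\cong\cM[s]f^s$, and carries a $V$-filtration indexed by $\Q$.

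Fix a dominant weight $\lambda$ whose isotypic component $\cM_\lambda$ is an \emph{irreducible} $G$-module, and assume one of the following:
\begin{enumerate}
\item[(a)] $\supp\cS=X$;
\item[(b)] $G$ has a dense orbit in $X$.
\end{enumerate}
Case (a) is the setting of \cite[Theorem 1.1]{LY25}. Case (b) contains the multiplicity-free spaces of \cite[Theorem 1.8]{LY25}.

A classical construction of Sato, proved again in Proposition \ref{prop:sato}, shows that $f$ is homogeneous, say of degree $d$, and that up to scalar there is exactly one nonzero constant coefficient operator $\Delta$ of weight $-\sigma$. It can be scaled\footnote{This operator is called $\partial f$ in \cite{LY25}. The choice of scalar does not affect the numbers $\lambda_i$.} so that
\begin{equation}\label{eq:sato}
\Delta\cdot mf^{s+1}=b_\lambda(s)\,mf^s\quad\text{for all }m\in\cM_\lambda,
\qquad b_\lambda(s)=\prod_{i=1}^d(s+\lambda_i).
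\end{equation}
Write $[x]_k=x(x+1)\cdots(x+k-1)$ for $k\geq1$, and $[x]_k=1$ for $k\leq 0$.

\begin{thm}[L\H{o}rincz--Yang]\label{thm:main}
The numbers $\lambda_i$ are rational, and $b_\lambda(s)$ is the Bernstein--Sato polynomial of every nonzero $m\in\cM_\lambda$. For every $\alpha\in\Q$, we have an equality of $(\C[s],G)$-submodules of $\cM[s]f^s$:
\[
(V^\alpha\iota_+\cM)_\lambda=p_{\lambda,\alpha}(s)\,\cM_\lambda[s]f^s,
\qquad\text{where}\quad
p_{\lambda,\alpha}(s)=\prod_{i=1}^d[s+\lambda_i]_{\lceil\alpha-\lambda_i\rceil}.
\]
\end{thm}

The module $\cS$ underlies a pure twistor $\sD$-module \cite{Moc11}, of weight $q$ say, so $\cM f^{-\alpha}$ has a weight filtration. It also has a Hodge filtration when $\cS$ underlies a pure Hodge module. General formulas, recalled in \S\ref{sec:WF}, express both in terms of $V$. Inserting Theorem \ref{thm:main} into them gives the following.

\begin{corollary}\label{cor:levels}
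Let $0\neq m\in\cM_\lambda$ and $\alpha\in\Q$.
\begin{enumerate}
\item Put $\nu_{\lambda,\alpha}=\#\{i\mid\alpha-\lambda_i\in\Z_{\geq0}\}$. For $\ell\in\Z_{\geq0}$,
\[ mf^{-\alpha}\in W_{q+\ell}(\cM f^{-\alpha})\iff\nu_{\lambda,\alpha}\leq\ell.\]
\item Suppose that $\cS$ underlies a pure Hodge module with $G$-stable Hodge filtration, and let $e_\lambda$ be the least $i$ with $\cM_\lambda\subseteq(F_i\cS)_f$. For $k\in\Z$,
\[ mf^{-\alpha}\in F_k(\cM f^{-\alpha})\iff\deg p_{\lambda,\alpha}\leq k-e_\lambda.\]
\end{enumerate}
\end{corollary}

Part (1) is \cite[Theorem 1.2]{LY25}. For $\cS=\cO_X$ we have $e_\lambda=0$, and part (2) is \cite[Theorem 1.4]{LY25}.

\subsection{The method and earlier work}
Iterating \eqref{eq:sato} gives
\begin{equation}\label{eq:iterate}
\Delta^k\cdot mf^{s+k}=B_k(s)\,mf^s,\qquad
B_k(s)=\prod_{j=0}^{k-1}b_\lambda(s+j)=\prod_{i=1}^d[s+\lambda_i]_k.
\end{equation}
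This readily yields the inclusion $\supseteq$ in Theorem \ref{thm:main}. The difficulty is \emph{minimality}: no other operator in place of $\Delta^k$ produces a smaller polynomial than $B_k$. For Sato's $b$-function of a prehomogeneous space, this is a theorem of Gyoja \cite[Corollary 2.5.10]{Gyo91}. L\H{o}rincz extended it to multiplicity-free holonomic functions under a regularity hypothesis \cite[Theorem 2.18]{Lor23}.

The proof in \cite{LY25} obtains minimality from the argument of \cite{Lor23} in case (a), and by a separate argument for multiplicity-free spaces. It then computes the Bernstein--Sato polynomial of every element $p(s)mf^s$. For this, operators are made semi-invariant by Jacobson density and averaging, and the greatest common divisor of an infinite family of polynomials is evaluated \cite[\S\S 2.3, 3.1--3.3]{LY25}. Finally, Sabbah's description of $V$ by $b$-functions \cite{Sab87} is applied. The sequel \cite[Theorem 1.1]{LY26} offers a second route: for any $m$, it finds the least $p(s)$ with $p(s)mf^s\in V^\alpha\iota_+\cM$ from the $b$-functions of $m$ along the powers $f^k$. Identifying those $b$-functions is again the minimality problem.

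We settle minimality with one identity. For an arbitrary $P\in\sD_X$, divide the $\lambda$-component of $P\cdot mf^{s+k}$ by $B_k(s)$, obtaining a rational function $r(s)$. Replacing $(P,k)$ by $([\Delta,P],k+1)$ replaces $r(s)$ by $r(s+1)-r(s)$. Repeated commutators with $\Delta$ kill $P$, so $r$ is a polynomial. This is Lemma \ref{lem:key}. With it, Theorem \ref{thm:main} follows from the axioms of the $V$-filtration, and none of the results in the previous two paragraphs is used. The argument is the same in cases (a) and (b), and the hypotheses of regularity and quasi-unipotence serve only to provide the $V$-filtration.

The remaining ingredients are known, and we include their short proofs. Proposition \ref{prop:sato} follows Sato's method (see \cite[\S 4]{SK77} and \cite{Lor23}). Lemma \ref{lem:equiv} and the plan of the proof of Corollary \ref{cor:levels} come from \cite{LY25}. Lemma \ref{lem:compare} is the usual comparison of good filtrations, as in \cite{Kas83,Sab87}, and reading off $V$ from the equations for $mf^{s+k}$ with $k\gg0$ is the point of view of \cite{LY26}. Division by $B_k$ is a form of the classical normalization of $f^s$ by a Gamma factor (see \cite{Yan77}). The principle that ad-nilpotence forces polynomiality is familiar from the bispectral problem \cite{DG86}. For related work on the action of invariant operators on powers of $f$, see \cite{Lev09,BLNS21}.

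\section{Recollection on $V$-filtrations}

As $X$ is affine, we identify sheaves with their global sections. In particular, $\sD_X$ is the Weyl algebra.

\subsection{The axioms}
We identify $\iota_+\cM$ with $\cM[s]f^s$ by Malgrange's isomorphism \cite{Mal83}, \cite[Proposition 2.5]{MP20}. A vector field $\xi$ on $X$ and the coordinate $t$ on $\C$ act by
\[
\xi\cdot u(s)f^s=\Big(\xi u(s)+s\frac{\xi(f)}{f}u(s)\Big)f^s,\qquad
t\cdot u(s)f^s=u(s+1)f^{s+1},
\]
and $\partial_t=-st^{-1}$. Thus $t$ is bijective, $s$ and $t$ commute with $\sD_X$, and $ts=(s+1)t$. The ring $R=\sD_X\langle s,t\rangle$ is Noetherian, being the skew polynomial ring over $\sD_X[s]$ for the automorphism $s\mapsto s+1$.

The $V$-filtration \cite{Kas83,Mal83} is the unique exhaustive decreasing filtration $V^\alpha=V^\alpha\iota_+\cM$, indexed discretely and left-continuously by $\Q$, such that:
\begin{enumerate}
\item[(V1)] each $V^\alpha$ is a finitely generated $R$-module;
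\item[(V2)] $\partial_tV^\alpha\subseteq V^{\alpha-1}$ and $tV^\alpha\subseteq V^{\alpha+1}$, the latter being an equality for $\alpha\gg0$;
\item[(V3)] $s+\alpha$ is nilpotent on $V^\alpha/V^{>\alpha}$.
\end{enumerate}
A bounded interval contains finitely many jumps, so (V3) shows that for $\alpha\leq\beta$,
\begin{equation}\label{eq:kill}
V^\alpha/V^\beta\text{ is killed by a product of factors $s+\gamma$ with $\gamma\in\Q$, $\alpha\leq\gamma<\beta$.}
\end{equation}

For $k\in\Z$, consider the $R$-submodule
\[
L_k=\sum_{j\geq k}\sD_X[s]\cdot\cM_\lambda f^{s+j}\subseteq\cM[s]f^s.
\]
These satisfy $tL_k=L_{k+1}\subseteq L_k$.

\begin{lemma}\label{lem:compare}
There is an integer $c$ such that $V^{c+k}\cap L_0\subseteq L_k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Let $L=\bigcup_{k\in\Z}L_k$, so that $tL=L$. By (V2), there is an integer $a$ with $t^jV^a=V^{a+j}$ for all $j\geq0$. Since $R$ is Noetherian, $V^a\cap L$ is finitely generated by (V1). Hence it lies in $L_{-e}$ for some $e\geq0$. Applying the bijection $t^{e+k}$ gives $V^{a+e+k}\cap L\subseteq L_k$. Take $c=a+e$.
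\end{proof}

\subsection{Weight and Hodge filtrations}\label{sec:WF}
This subsection is needed only for Corollary \ref{cor:levels}. We quote two general formulas, neither of which involves a group action. Let $\alpha>0$, and define $\ev\colon\cM[s]f^s\to\cM f^{-\alpha}$ by $\ev(u(s)f^s)=u(-\alpha)f^{-\alpha}$.

The weight filtration of a localization is governed by the monodromy operator $s+\alpha$ \cite{Sai90,Moc15}. In the form recorded in \cite[\S 4.2]{LY26}, this says that for $\ell\geq0$,
\begin{equation}\label{eq:W}
W_{q+\ell}(\cM f^{-\alpha})=\ev\big(\{w\in V^\alpha\mid(s+\alpha)^\ell w\in V^{>\alpha}\}\big).
\end{equation}
If $\cS$ underlies a pure Hodge module, then by \cite[Corollary 1.2 and \S\S 2.2--2.3]{DY25}, which extends \cite[Theorem A]{MP20},
\begin{equation}\label{eq:F}
F_k(\cM f^{-\alpha})=\ev\Big(V^\alpha\cap\sum_{j\geq0}(F_{k-j}\cS)_f\,s^jf^s\Big).
\end{equation}
For $n\in\Z$, both filtrations are compatible with the identification $mf^{-\alpha}=(f^nm)f^{-\alpha-n}$ of $\cM f^{-\alpha}$ with $\cM f^{-\alpha-n}$.

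\section{The equivariant setting}

\subsection{Equivariance and Sato's equation}
Let $G$ act on $\cM[s]f^s$ through the coefficients in $\cM$. This is a rational representation, and its $\lambda$-isotypic component is $\cM_\lambda[s]f^s$. Since $df/f$ is invariant, for $g\in G$, $P\in\sD_X$ and $w\in\cM[s]f^s$ we have
\begin{equation}\label{eq:G}
g(Pw)=(g\cdot P)(gw),\qquad g(sw)=s(gw),\qquad g(tw)=\sigma(g)\,t(gw).
\end{equation}

\begin{lemma}\label{lem:equiv}
Each $V^\alpha$ is $G$-stable. In particular, $(V^\alpha)_\lambda=V^\alpha\cap\cM_\lambda[s]f^s$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the filtration $gV^\bullet$ satisfies the axioms. By uniqueness it equals $V^\bullet$.
\end{proof}

\begin{prop}\label{prop:sato}
The polynomial $f$ is homogeneous, say of degree $d$. The constant coefficient operators of weight $-\sigma$ form a line, and this line contains an operator $\Delta$ satisfying \eqref{eq:sato} for some $\lambda_1,\dots,\lambda_d\in\C$.
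\end{prop}

\begin{proof}
First, every invariant $h\in\C[X]_f$ is constant. This is clear in case (b). In case (a), the $\cO_X$-torsion of $\cS$ is a proper $\sD_X$-submodule, hence zero, so $\cM$ is torsion-free. By Schur's lemma $h$ acts on $\cM_\lambda$ by a scalar, and therefore equals that scalar.

It follows that the polynomials of weight $\sigma$ form the line $\C f$. This line contains the homogeneous components of $f$, so $f$ is homogeneous. By duality and complete reducibility, the constant coefficient operators of weight $-\sigma$ also form a line. Choose linear coordinates in which a maximal compact subgroup of $G$ acts by unitary matrices, and let $\bar f$ be $f$ with conjugated coefficients. Then $\bar f(\partial)$ has weight $-\sigma$ for this subgroup, hence for $G$ by Zariski density.

By \eqref{eq:G}, the operator $\bar f(\partial)t$ commutes with $G$. So by Schur's lemma there are scalars $a_0,\dots,a_d$ such that
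\[
\bar f(\partial)\cdot mf^{s+1}=(a_ds^d+\dots+a_0)\,mf^s\qquad\text{for all }m\in\cM_\lambda.
\]
By the Leibniz rule, the coefficient of $s^d$ on the left is $f\cdot\bar f(\nabla f/f)\cdot m$. The function $f\cdot\bar f(\nabla f/f)$ is invariant, hence constant, so it equals $a_d$. Evaluate it at a point $x$ of the unit sphere where $|f|$ is largest. This point maximizes the scale-invariant function $\log|f|^2-d\cdot\log\|x\|^2$, and differentiating gives $\nabla f(x)/f(x)=d\cdot\bar x$. Hence $a_d=d^d|f(x)|^2\neq0$. Put $\Delta=a_d^{-1}\bar f(\partial)$.
\end{proof}

\subsection{Commutators and finite differences}
Define the $\C[s]$-linear map $\pi\colon\cM[s]f^s\to\cM_\lambda[s]$ by letting $\pi(w)f^s$ be the $\lambda$-isotypic component of $w$. The operator $\Delta t$ commutes with $G$, so it preserves each isotypic component. Thus \eqref{eq:sato} gives
\begin{equation}\label{eq:shift}
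\pi(\Delta t\,w)(s)=b_\lambda(s)\cdot\pi(w)(s+1)\qquad\text{for all }w\in\cM[s]f^s.
\end{equation}

\begin{lemma}\label{lem:key}
For every $k\geq0$, we have $\pi(L_k)\subseteq B_k(s)\,\cM_\lambda[s]$.
\end{lemma}

\begin{proof}
Fix $m\in\cM_\lambda$. Since $B_k$ divides $B_j$ for $j\geq k$, it suffices to show that
\[
r_{P,k}(s)=\frac{\pi(P\cdot mf^{s+k})}{B_k(s)}\in\cM_\lambda\otimes\C(s)
\]
is a polynomial for all $P\in\sD_X$ and $k\geq0$. Put $w=P\cdot mf^{s+k}$. Then
\[
\Delta P\cdot mf^{s+k+1}=\Delta t\,w,\qquad P\Delta\cdot mf^{s+k+1}=b_\lambda(s+k)\,w.
\]
Subtract, apply $\pi$, and divide by $B_{k+1}(s)=b_\lambda(s)B_k(s+1)=b_\lambda(s+k)B_k(s)$. By \eqref{eq:shift}, the result is
\begin{equation}\label{eq:difference}
r_{[\Delta,P],\,k+1}(s)=r_{P,k}(s+1)-r_{P,k}(s).
\end{equation}

Now induct, for all $k$ at once, on the largest degree of the polynomial coefficients of $P$, starting from $P=0$. As $\Delta$ has constant coefficients, this degree is smaller for $[\Delta,P]$ than for $P\neq0$. So the left side of \eqref{eq:difference} is a polynomial, and the set of poles of $r_{P,k}$ is stable under $s\mapsto s+1$. This set is finite, hence empty.
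\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:compare} and \ref{lem:key} together say that for $u\in\cM_\lambda[s]$ and $k\geq0$,
\begin{equation}\label{eq:divide}
uf^s\in V^{c+k}\ \Longrightarrow\ B_k\text{ divides }u.
\end{equation}
Fix $\alpha$. Since $\cM_\lambda$ is finite-dimensional, $\cM_\lambda[s]f^s\subseteq V^\beta$ for some $\beta\leq\min(\alpha,c)$.

Let $0\neq m\in\cM_\lambda$. By \eqref{eq:kill}, there is a nonzero polynomial $h$ with only rational roots such that $hmf^s\in V^{c+1}$. By \eqref{eq:divide}, $b_\lambda=B_1$ divides $h$, so the $\lambda_i$ are rational. The Bernstein--Sato polynomial of $m$ is the monic generator of the ideal of all $b\in\C[s]$ with $b\,mf^s\in R\cdot mf^{s+1}$. This ideal contains $b_\lambda$ by \eqref{eq:sato}, and lies in $(b_\lambda)$ by Lemma \ref{lem:key} with $k=1$.

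Now take $k\geq0$ so large that $c+k$, $\beta+k$ and all $\lambda_i+k$ are at least $\alpha$. The linear factors of $B_k$ are the $s+\lambda_i+j$ with $0\leq j<k$, and $\lambda_i+j<\alpha$ exactly when $j<\lceil\alpha-\lambda_i\rceil$. Hence
\[
B_k=p\cdot\tilde p,\qquad p=p_{\lambda,\alpha},
\]
where all roots of $p$ are $>-\alpha$ and all roots of $\tilde p$ are $\leq-\alpha$.

``$\subseteq$'': Let $u\in\cM_\lambda[s]$ with $uf^s\in V^\alpha$. By \eqref{eq:kill}, $huf^s\in V^{c+k}$ for some nonzero $h$ whose roots are all $\leq-\alpha$. By \eqref{eq:divide}, $p$ divides $hu$. Since $p$ and $h$ are coprime, $p$ divides $u$.

``$\supseteq$'': Let $m\in\cM_\lambda$, and consider the class of $p\,mf^s$ in $V^\beta/V^\alpha$. It is killed by $\tilde p$, because \eqref{eq:iterate} gives
\[
\tilde p\,p\,mf^s=\Delta^kt^k\cdot mf^s\in V^{\beta+k}\subseteq V^\alpha.
\]
By \eqref{eq:kill}, it is also killed by a nonzero polynomial whose roots are all $>-\alpha$. These two polynomials are coprime, so the class is zero.
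\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
Replacing $(m,\lambda,\alpha)$ by $(f^nm,\lambda+n\sigma,\alpha+n)$ adds $n$ to each $\lambda_i$, and leaves $\nu_{\lambda,\alpha}$, $\deg p_{\lambda,\alpha}$ and $e_\lambda$ unchanged. So we may assume $\alpha>0$. Write $p=p_{\lambda,\alpha}$ and $\nu=\nu_{\lambda,\alpha}$. Then $p(-\alpha)\neq0$, and Theorem \ref{thm:main}, applied to $\alpha+\epsilon$ for small $\epsilon>0$, gives
\begin{equation}\label{eq:greater}
(V^{>\alpha})_\lambda=(s+\alpha)^\nu p\,\cM_\lambda[s]f^s.
\end{equation}

The right sides of \eqref{eq:W} and \eqref{eq:F} have the form $\ev(Y)$ for a $G$-stable subspace $Y\subseteq V^\alpha$. Projection to the $\lambda$-component preserves $Y$ and commutes with setting $s=-\alpha$. So by Theorem \ref{thm:main}, $mf^{-\alpha}\in\ev(Y)$ if and only if $p\,vf^s\in Y$ for some $v\in\cM_\lambda[s]$ with $v(-\alpha)=m/p(-\alpha)$.

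For \eqref{eq:W}, membership in $Y$ means that $(s+\alpha)^\nu$ divides $(s+\alpha)^\ell v$, by \eqref{eq:greater}. As $v(-\alpha)\neq0$, this says $\nu\leq\ell$. For \eqref{eq:F}, irreducibility shows that the $\lambda$-component of $(F_i\cS)_f$ is $\cM_\lambda$ for $i\geq e_\lambda$ and zero otherwise. So membership in $Y$ means that $\deg p+\deg v\leq k-e_\lambda$, and the best choice of $v$ is the constant one.
\end{proof}

\begin{remark}
In \cite{LY25}, the number $\nu_{\lambda,\alpha}$ is introduced as the multiplicity of $-\alpha$ as a root of the Bernstein--Sato polynomial $b_w$ of $w=p_{\lambda,\alpha}(s)mf^s$. The two definitions agree. Indeed, $b_ww\in Rtw\subseteq V^{>\alpha}$, so the multiplicity is at least $\nu_{\lambda,\alpha}$ by \eqref{eq:greater}. It is at most $\nu_{\lambda,\alpha}$ because \eqref{eq:sato} gives
\[
\Delta t\,w=\prod_{i=1}^d\big(s+\lambda_i+\max\{0,\lceil\alpha-\lambda_i\rceil\}\big)\cdot w.
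\]
\end{remark}

\section{Multiplicity-free spaces}

Suppose that a Borel subgroup of $G$ has a dense orbit in $X$, and that $\supp\cS\not\subseteq f^{-1}(0)$. The global sections of a simple equivariant $\sD$-module on a smooth affine spherical variety form a multiplicity-free $G$-module \cite[Theorem 3.17(a)]{LW19}. As in \cite{LY25}, we apply this to the restriction of $\cS$ to $\{f\neq0\}$, and find that every nonzero $\cM_\lambda$ is irreducible. Case (b) of Theorem \ref{thm:main} therefore applies to all of them. Each $b_\lambda$ has degree $\deg f$, and
\[
V^\alpha\iota_+\cM=\bigoplus_{\lambda:\ \cM_\lambda\neq0}p_{\lambda,\alpha}(s)\,\cM_\lambda[s]f^s\qquad\text{for all }\alpha\in\Q.
\]
This is \cite[Theorem 1.8]{LY25}.

\begin{thebibliography}{BLNS21}

\bibitem[BLNS21]{BLNS21} G. Bellamy, T. Levasseur, T. Nevins and J. T. Stafford, \emph{Quantum Hamiltonian reduction for polar representations}, arXiv:2109.11467.

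\bibitem[DG86]{DG86} J. J. Duistermaat and F. A. Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem[DY25]{DY25} D. Davis and R. Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619, to appear in Selecta Math.

\bibitem[Gyo91]{Gyo91} A. Gyoja, \emph{Theory of prehomogeneous vector spaces without regularity condition}, Publ. Res. Inst. Math. Sci. 27 (1991), 861--922.

\bibitem[Kas83]{Kas83} M. Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, Lecture Notes in Math. 1016, Springer, 1983, 134--142.

\bibitem[Lev09]{Lev09} T. Levasseur, \emph{Radial components, prehomogeneous vector spaces, and rational Cherednik algebras}, Int. Math. Res. Not. (2009); arXiv:0801.1289.

\bibitem[L\H{o}r23]{Lor23} A. C. L\H{o}rincz, \emph{Holonomic functions and prehomogeneous spaces}, Selecta Math. (N.S.) 29 (2023), Paper No. 69.

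\bibitem[LW19]{LW19} A. C. L\H{o}rincz and U. Walther, \emph{On categories of equivariant $\mathcal D$-modules}, Adv. Math. 351 (2019), 429--478.

\bibitem[LY25]{LY25} A. C. L\H{o}rincz and R. Yang, \emph{Filtrations of $\sD$-modules along semi-invariant functions}, arXiv:2504.19383.

\bibitem[LY26]{LY26} A. C. L\H{o}rincz and R. Yang, \emph{Filtrations on $\sD$-modules and multiplicities of roots of Bernstein--Sato polynomials}, arXiv:2609.05215.

\bibitem[Mal83]{Mal83} B. Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque 101--102 (1983), 243--267.

\bibitem[Moc11]{Moc11} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor $D$-modules}, Ast\'erisque 340 (2011).

\bibitem[Moc15]{Moc15} T. Mochizuki, \emph{Mixed twistor $\mathcal D$-modules}, Lecture Notes in Math. 2125, Springer, 2015.

\bibitem[MP20]{MP20} M. Musta\c{t}\u{a} and M. Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020), Paper No. e19.

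\bibitem[PR21]{PR21} M. Perlman and C. Raicu, \emph{Hodge ideals for the determinant hypersurface}, Selecta Math. (N.S.) 27 (2021), Paper No. 1.

\bibitem[Sab87]{Sab87} C. Sabbah, \emph{$D$-modules et cycles \'evanescents}, Travaux en Cours 24, Hermann, 1987, 53--98.

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[SK77]{SK77} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

\bibitem[Yan77]{Yan77} T. Yano, \emph{On the holonomic system of $f^s$ and $b$-function}, Publ. Res. Inst. Math. Sci. 12, Suppl. (1977), 469--480.

\end{thebibliography}

\end{document}
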